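\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SC}{\mathbb{S}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\uz}{\underline{z}}
\newcommand{\oz}{\overline{z}}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{A short existence proof for finite energy solutions to the
isentropic Euler equations with geometric effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of LeFloch and Westdickenberg
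that the isentropic Euler equations, in a nozzle or in spherical
symmetry with the origin included, have a global entropy solution for
all initial data of finite mass and energy. The main new ingredient is
a one-page reduction of the Young measure. Tartar's relation says that
the correlation of two normalized entropy kernels is a difference
quotient. Averaging along the diagonal makes this quotient smooth, and
finite differences then show that the Young measure is a point mass.
Fractional derivatives and products of distributions do not occur, and
unbounded supports need no special treatment. The approximate
solutions are obtained from a viscous system on the whole line, so
that no earlier existence or compactness theorem for gas dynamics is
used.
\end{abstract}

\section{Introduction}\label{S:INTRO}

We consider an isentropic gas that flows through a nozzle or moves
with spherical symmetry. No pointwise bounds are known for general
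flows of this kind, and the natural class of solutions is that of
finite mass and energy. Global existence in this class was proved by
LeFloch and Westdickenberg \cite{LW}. The hardest part of their proof
is to show that a Young measure satisfying Tartar's commutator
relation is a point mass. They do so by differentiating the entropy
kernels to a fractional order and analyzing products of Dirac masses,
principal values and logarithms. Our aim is to give a complete proof
of their theorem in which this step is elementary.

The density $\rho\geq0$ and the velocity $u$ are functions of
$(t,x)\in[0,\infty)\times\Omega$. With $m:=\rho u$, they satisfy
\begin{equation}\label{E:EULER}
\begin{aligned}
 &\partial_t(A\rho)+\partial_x(Am)=0,\\
 &\partial_t(Am)+\partial_x(Amu)+A\,\partial_xP(\rho)=0,
\end{aligned}
\qquad\quad (\rho,m)|_{t=0}=(\bar\rho,\bar\rho\bar u).
\end{equation}
The pressure is $P(\rho)=\kappa\rho^\gamma$, and we use the constants
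$$
 \theta:=\frac{\gamma-1}2,\qquad \kappa:=\frac{\theta^2}\gamma,\qquad
 \lambda:=\frac{1-\theta}{2\theta}.
$$
The cross section $A\in C^1(\Omega)$ is of one of two types:
\begin{equation}\label{E:GEOM}
\begin{array}{lll}
 \text{nozzle:} & \Omega=\R, &
   0<\underline A\leq A\leq\overline A<\infty,\quad (A')_-\in L^\infty(\R);\\[1ex]
 \text{spherical symmetry:} & \Omega=(0,\infty), &
   A(x)=x^\alpha,\quad\alpha>0.
\end{array}
\end{equation}
Here $b_\pm:=\max\{\pm b,0\}$. The total mass and the total energy are
$$
 M[\rho]:=\int_\Omega A\rho\,dx,\qquad
 E[\rho,u]:=\int_\Omega Ae\,dx,\qquad
 e:=\tfrac12\rho u^2+\tfrac{\kappa}{\gamma-1}\rho^\gamma.
$$

Entropies are generated by the kernels
\begin{equation}\label{E:KERNEL}
 \chi(s):=c_\lambda\big(\rho^{2\theta}-(s-u)^2\big)_+^\lambda,\qquad
 \sigma(s):=\big(\theta s+(1-\theta)u\big)\chi(s),\qquad s\in\R,
\end{equation}
where $c_\lambda^{-1}:=\int_{-1}^1(1-y^2)^\lambda\,dy$ is a
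normalization. To a weight $\psi$ we associate
$$
 \eta_\psi:=\int_\R\psi\chi\,ds,\qquad q_\psi:=\int_\R\psi\sigma\,ds,\qquad
 S_\psi:=\rho u\,\partial_\rho\eta_\psi-q_\psi .
$$
The derivative is taken at fixed $u$, and all three functions are zero
when $\rho=0$. A weight $\psi\in C^2(\R)$ is \emph{admissible} if it
is convex and $\psi(s)=o(s^2)$ as $|s|\to\infty$. The notion of
solution is that of \cite{LW}.

\begin{definition}\label{D:SOL}
Let $\bar M:=M[\bar\rho]$ and $\bar E:=E[\bar\rho,\bar u]$ be finite.
A measurable pair $(\rho,u)$ with $\rho\geq0$ is a finite energy
solution of \eqref{E:EULER} if
\begin{enumerate}
\item $M[\rho](t)=\bar M$ for a.e.\ $t$;
\item $E[\rho,u](t)\leq\bar E$ for a.e.\ $t$;
\item for every admissible $\psi$, in the sense of distributions,
\begin{equation}\label{E:ENTROPY}
 \partial_t(A\eta_\psi)+\partial_x(Aq_\psi)+A'S_\psi\leq0;
\end{equation}
\item the initial data are attained in the sense of distributions.
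\end{enumerate}
\end{definition}

The weights $\pm1$ and $\pm s$ turn \eqref{E:ENTROPY} into the two
equations in \eqref{E:EULER}.

\begin{theorem}[Global existence]\label{T:MAIN}
Let $1<\gamma\leq2$, and let $A$ satisfy \eqref{E:GEOM}. For all
initial data of finite mass and energy, the problem \eqref{E:EULER}
has a finite energy solution.
\end{theorem}

This contains Theorem~1.2 of \cite{LW}, which assumes in addition that
$\gamma\leq5/3$ and $(A')_-\in L^1$. (Monotonicity of the energy
between two positive times is also discussed in \cite{LW}. It is not
part of that theorem, and we do not address it.)

For bounded planar flows, the reduction of Young measures is due to
DiPerna \cite{DiP}, Ding, Chen and Luo \cite{Chen,DCL}, Lions,
Perthame and Tadmor \cite{LPT}, and Lions, Perthame and Souganidis
\cite{LPS}; see also Chen and LeFloch \cite{CL}. A short argument
exists for $\gamma\geq3$ \cite{LPT}, but it rests on a sign that is
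reversed for $\gamma<3$. Unbounded supports were treated in \cite{LW},
where the approximate solutions are taken from the existence theory of
Chen and Glimm \cite{CG}. Chen and Perepelitsa \cite{CP1} simplified
the reduction and extended it to all $\gamma>1$. They show that the
components of the support are bounded and then invoke the theorems for
bounded supports, which contain the analysis of singularities. The
vanishing viscosity constructions of Chen and Perepelitsa \cite{CP2}
and Chen and Schrecker \cite{CS} rely on this framework.

Our proof has two parts. In Section~\ref{S:WEAK} we construct viscous
approximations and derive Tartar's relation. This part streamlines
known ideas. The viscosity and its pointwise bounds are adapted from
\cite{CP2,CS}, but by working on the whole line with exponentially
decaying densities we avoid boundary conditions and an artificial
pressure. The multiplier that controls $\rho^{\gamma+1}$ comes from
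\cite{LW}, and the weight $s|s|$ that controls $\rho|u|^3$ comes from
\cite{LPT}.

Section~\ref{S:STRONG} contains the argument that we believe to be
new. Write $\LA\cdot\RA$ for the average with respect to the Young
measure and put $\hat\chi:=\chi/\LA\chi\RA$. On the set where
$\LA\chi\RA>0$, Tartar's relation takes the form
$$
 \big\LA\hat\chi(s)\hat\chi(s')\big\RA=\frac{f(s')-f(s)}{s'-s}
$$
for some continuous $f$; this normalization already appears in
\cite{LPT}. If we translate $s$ and $s'$ together and average, then
$f$ is mollified and the right-hand side becomes smooth in \emph{both}
variables. Hence $\hat\chi$ is smooth in mean square. But $\chi$ is not
smooth at the ends of its support, so these ends cannot lie in
$\{\LA\chi\RA>0\}$, and the reduction follows. The idea was suggested
by L\"owner's theorem \cite{Loe} that a function with a positive
semidefinite difference quotient is analytic, although we do not use
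that theorem.

The only outside results we need are general ones: local solvability
and the maximum principle for parabolic equations, and the basic facts
on Young measures and compensated compactness recalled in
Section~\ref{SS:CC}. We write $\D$ for smooth compactly supported
functions, $\bv:=(\rho,m)$ for the state, and $c:=\rho^\theta$.

\section{Viscous approximations and weak convergence}\label{S:WEAK}

Let $\omega(y):=c_\lambda(1-y^2)^\lambda$, an even probability density
on $(-1,1)$, and let $\xi:=u+cy$. Since $c^{2\lambda+1}=\rho$, the
substitution $s=\xi$ gives
\begin{equation}\label{E:REP}
\begin{gathered}
 \eta_\psi=\rho\int\psi(\xi)\,\omega\,dy,\qquad
 q_\psi=u\eta_\psi+\theta\rho c\int y\psi(\xi)\,\omega\,dy,\\
 S_\psi=\theta\rho c\int y\big(u\psi'(\xi)-\psi(\xi)\big)\,\omega\,dy.
\end{gathered}
\end{equation}
An integration by parts shows that for $g\in C^1(\R)$
\begin{equation}\label{E:IBP}
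 \frac{1+\theta}{\theta}\int y\,g(\xi)\,\omega\,dy
 =c\int(1-y^2)\,g'(\xi)\,\omega\,dy.
\end{equation}
From \eqref{E:REP} and \eqref{E:IBP} one obtains the classical
relations which say that $(\eta_\psi,q_\psi)$ is an entropy pair. In
the variables $(\rho,u)$ they read
\begin{equation}\label{E:PAIR}
 \partial_uq_\psi=\rho\,\partial_\rho\eta_\psi+u\,\partial_u\eta_\psi,\qquad
 \partial_\rho q_\psi=u\,\partial_\rho\eta_\psi
   +\theta^2\rho^{\gamma-2}\partial_u\eta_\psi.
\end{equation}

\subsection{Finite energy viscous solutions}\label{SS:VISC}

For the moment let $A$ be a smooth positive function on $\R$ whose
derivative has compact support, and put $a:=A'/A$. For $\eps>0$ we
consider, on the whole line,
\begin{equation}\label{E:VISC}
\begin{aligned}
 \partial_t(A\rho)+\partial_x(Am)&=\eps\,\partial_x(A\rho_x),\\
 \partial_t(Am)+\partial_x(Amu)+A\,\partial_xP&=\eps\,\partial_x(Am_x).
\end{aligned}
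\end{equation}
We call a solution \emph{regular} on $[0,T]$ if $\bv\cosh x$ is
bounded on $[0,T]\times\R$ together with all its derivatives, and
$\rho\cosh x$ is bounded away from zero there. In that case $u$, $c$,
$\rho_x/\rho$ and their derivatives are bounded, and $\rho$ decays
exponentially. This justifies all integrations by parts below.

\begin{lemma}\label{L:BASIC}
A regular solution satisfies, for all $\psi\in C^2(\R)$,
\begin{equation}\label{E:BALANCE}
 \partial_t(A\eta_\psi)+\partial_x(Aq_\psi)+A'S_\psi
 =\eps\,\partial_x(A\,\partial_x\eta_\psi)-\eps AD_\psi,
\end{equation}
where
$$
 D_\psi:=\rho\int\psi''(\xi)\,\big(u_x^2+2yu_xc_x+c_x^2\big)\,\omega\,dy.
$$
In particular, $D_\psi\geq0$ if $\psi$ is convex, and
$|D_\psi|\leq\|\psi''\|_\infty D$ with $D:=\rho(u_x^2+c_x^2)$. If $M_0$
and $E_0$ are the initial mass and energy on $\R$, then for $t\leq T$
\begin{gather}
 \int_\R A\rho(t)\,dx=M_0,\qquad
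 \int_\R Ae(t)\,dx+\eps\int_0^t\!\!\int_\R AD\,dx\,d\tau=E_0,\label{E:ENERGY}\\
 \eps\int_0^T\|\rho(t)\|_\infty^{\gamma+1}\,dt
 \leq\frac{C_\gamma M_0E_0}{(\inf A)^2}.\label{E:SUP}
\end{gather}
\end{lemma}

\begin{proof}
Multiply \eqref{E:VISC} by the gradient of $\eta_\psi$ with respect to
$\bv$ and use \eqref{E:PAIR}. This gives \eqref{E:BALANCE} with
$D_\psi=\nabla^2\eta_\psi(\bv_x,\bv_x)$, which is the second derivative
of $\eta_\psi$ along a straight line in the $(\rho,m)$-plane. Along
such a line $\ddot\rho=0$ and $\ddot m=0$, so
$$
 \rho\ddot u+2\dot\rho\dot u=0,\qquad
 \rho\ddot c+2\dot\rho\dot c=\frac{1+\theta}\theta\,\frac{\rho\dot c^2}{c}.
$$
Therefore
$$
 \ddot\eta_\psi=\rho\int\psi''(\xi)(\dot u+y\dot c)^2\,\omega\,dy
 +\frac{1+\theta}\theta\,\frac{\rho\dot c^2}c\int y\psi'(\xi)\,\omega\,dy,
$$
and \eqref{E:IBP} yields the formula for $D_\psi$. The quadratic form
in that formula is nonnegative for $|y|\leq1$, and its mean is
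$u_x^2+c_x^2$.

The weights $1$ and $s^2/2$ have $\eta_\psi=\rho$ and $\eta_\psi=e$,
respectively, and $S_\psi=0$. This proves \eqref{E:ENERGY}. Finally,
$(\rho c)_x=(1+1/\theta)\rho c_x$, so that
$$
 \|\rho\|_\infty^{\gamma+1}=\|\rho c\|_\infty^2
 \leq C_\gamma\Big(\int_\R\rho|c_x|\,dx\Big)^2
 \leq C_\gamma\int_\R\rho\,dx\int_\R D\,dx .
$$
Together with \eqref{E:ENERGY}, this gives \eqref{E:SUP}.
\end{proof}

\begin{proposition}\label{P:VISC}
Let $\tilde\rho,\tilde u\in\D(\R)$ with $\tilde\rho\geq0$, and let
$\delta>0$. Then \eqref{E:VISC} has a solution with initial density
$\tilde\rho+\delta/\cosh x$ and initial velocity $\tilde u$ that is
regular on $[0,T]$ for every $T$.
\end{proposition}

The proof is given in the Appendix. We now return to the function $A$
of Theorem~\ref{T:MAIN} and choose the approximations. In the
spherically symmetric case, $A$ and the initial data are extended by
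zero to $x\leq0$.

\emph{Geometry.} Restrict $A$ to $[-n,n]$ for a nozzle, and to
$[1/n,n]$ in spherical symmetry. Extend the restriction continuously
by constants and mollify on the scale $1/n$. The resulting functions
$A^n$ are smooth and positive, and $(A^n)'$ has compact support. We
have $A^n\to A$ locally uniformly in $\R$, and $(A^n)'\to A'$ locally
uniformly in $\Omega$. Moreover,
\begin{equation}\label{E:AN}
 \big((A^n)'\big)_-\leq C\min\big\{A^n,(A^n)^2\big\}
\end{equation}
with $C$ independent of $n$. Indeed, for a nozzle the left-hand side is
uniformly bounded and $A^n\geq\underline A$, while in spherical
symmetry the left-hand side vanishes.

\emph{Data.} By truncation and mollification we find
$\tilde\rho^n,\bar u^n\in\D(\Omega)$, with $\tilde\rho^n\geq0$, that
converge a.e.\ to $\bar\rho,\bar u$ and whose mass and energy converge
to $\bar M$ and $\bar E$. After replacing $(A^n)$ by a subsequence,
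this remains true when mass and energy are computed with $A^n$. It
also remains true, with integrals over $\R$, for
$\bar\rho^n:=\tilde\rho^n+\delta_n/\cosh x$ if $\delta_n>0$ is small
enough. Scheff\'e's lemma then gives
\begin{equation}\label{E:DATA}
 A^n\bar\rho^n\to A\bar\rho,\qquad A^n\bar e^n\to A\bar e
 \qquad\text{in }L^1(\R).
\end{equation}

\emph{Viscosity.} With $a^n:=(A^n)'/A^n$, choose $0<\eps_n\leq1/n$ so
small that
\begin{equation}\label{E:EPS}
 \eps_n\|a^n\|_\infty\leq1,\qquad
 \eps_n^\theta\,(\sup A^n)^{\gamma+1}\leq(\inf A^n)^2 .
\end{equation}

Let $\bv^n=(\rho^n,m^n)$ be the solution from
Proposition~\ref{P:VISC} for these choices. In the proofs of this
section we drop the index $n$. Constants $C$ may depend on $T$, on
compact sets and on weights, but not on $n$. By \eqref{E:ENERGY} and
\eqref{E:DATA},
\begin{equation}\label{E:UNIF}
 \sup_{t\geq0}\int_\R A^n\big(\rho^n+|m^n|+e^n\big)\,dx
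 +\eps_n\int_0^\infty\!\!\int_\R A^nD^n\,dx\,dt\leq C.
\end{equation}

\subsection{Higher integrability of the density}

\begin{proposition}\label{P:DENS}
For every $T>0$ we have
$\displaystyle\int_0^T\!\!\int_\R(A^n)^2(\rho^n)^{\gamma+1}\,dx\,dt\leq C$.
\end{proposition}

\begin{proof}
The function $h(t,x):=\int_{-\infty}^xA\rho\,dx'$ satisfies
$0\leq h\leq C$, $h_x=A\rho$ and $h_t=-Am+\eps A\rho_x$. We multiply
the momentum equation by $h$ and integrate. The terms $A^2m^2$ cancel,
and $\rho m_x-m\rho_x=\rho^2u_x$. Hence, with double integrals over
$[0,T]\times\R$,
$$
 \iint A^2\rho P=\Big[\int_\R hAm\,dx\Big]_0^T-\iint hA'P
 +\eps\iint A^2\rho^2u_x .
$$
The first two terms on the right are bounded above by \eqref{E:UNIF},
since $-hA'P\leq CAe$ by \eqref{E:AN}. For the last term we write
$A^2\rho^2|u_x|\leq A\rho\,(A\rho)^{1/2}(AD)^{1/2}$. Then
\eqref{E:UNIF}, H\"older's inequality and \eqref{E:SUP} give
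$$
 \eps\iint A^2\rho^2|u_x|
 \leq C\sup A\,\Big(\eps\int_0^T\|\rho\|_\infty^2\,dt\Big)^{1/2}
 \leq C\sup A\,\Big(\frac{\eps^\theta}{(\inf A)^2}\Big)^{1/(\gamma+1)} .
$$
This is bounded by \eqref{E:EPS}.
\end{proof}

\subsection{Higher integrability of the velocity}

\begin{proposition}\label{P:VEL}
For every $T>0$ and every compact $K\subset\Omega$ we have
$\displaystyle\int_0^T\!\!\int_KA^n\rho^n|u^n|^3\,dx\,dt\leq C$.
\end{proposition}

\begin{proof}
Let $\psi(s):=\frac12s|s|$. By mollification of $\psi$, the identity
\eqref{E:BALANCE} holds in the weak sense for this weight, and we have
$|\eta_\psi|\leq e$ and $|D_\psi|\leq D$. For $b\geq0$, distinguishing
the cases $b\leq|u|$ and $b>|u|$, we find
$$
 u\big(\psi(u+b)+\psi(u-b)\big)\geq|u|^3,\qquad
 \big[u\psi'-\psi\big]_{u-b}^{u+b}=-(b^2-u^2)_+ .
$$
Since $\omega$ is even and $\psi$ is increasing, \eqref{E:REP} gives
$$
 q_\psi\geq\tfrac12\rho|u|^3,\qquad
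 0\leq-S_\psi\leq\rho c^3=\rho^{\gamma+\theta}\leq\rho^\gamma+\rho^{\gamma+1}.
$$
In particular, $A'S_\psi\leq C(Ae+A^2\rho^{\gamma+1})$ by \eqref{E:AN}.

Choose a nondecreasing function $\zeta\geq0$ with $\zeta'\in\D(\R)$ and
$\zeta'\geq1$ on $K$. Testing \eqref{E:BALANCE} with $\zeta(x)$, we
obtain
$$
 \iint\zeta'Aq_\psi=\Big[\int_\R\zeta A\eta_\psi\,dx\Big]_0^T
 +\iint\zeta\big(A'S_\psi+\eps AD_\psi\big)
 -\eps\iint(\zeta''+a\zeta')A\eta_\psi .
$$
The right-hand side is bounded above by \eqref{E:UNIF}, \eqref{E:EPS}
and Proposition~\ref{P:DENS}.
\end{proof}

Put $W:=\rho(1+|u|+c)^3$. On compact subsets of $\Omega$ the functions
$A^n$ are uniformly positive, so the preceding estimates show that
\begin{equation}\label{E:LOCAL}
 (\rho^n)^{\gamma+1}+W^n+\eps_nD^n
 \quad\text{is bounded in }L^1_\loc\big([0,\infty)\times\Omega\big).
\end{equation}
The function $W$ dominates all the entropies that we need. Indeed,
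suppose that $\psi'(s)=o(|s|)$ as $|s|\to\infty$. With $R:=1+|u|+c$,
the formulas \eqref{E:REP} show that
$(|\eta_\psi|+|q_\psi|+|S_\psi|)/\rho$ is bounded for bounded $R$ and
is $o(R^3)$ as $R\to\infty$. Thus for every $\delta>0$
\begin{equation}\label{E:GROWTH}
 |\eta_\psi|+|q_\psi|+|S_\psi|\leq\delta W+C_\delta\,\rho .
\end{equation}
This applies to $\psi\in\D(\R)$. It also applies to admissible $\psi$,
because convexity gives $\psi'(0)\leq\psi'(s)\leq(\psi(2s)-\psi(s))/s$
for $s>0$, and similarly for $s<0$.

\subsection{Young measures and compensated compactness}\label{SS:CC}

Let $Q:=(0,\infty)\times\Omega$ and $\HH:=[0,\infty)\times\R$. We use
three standard facts.

\begin{itemize}
\item[(Y)] \emph{Young measures} \cite{Ball,Mue}. If
$\bv^n\colon Q\to\HH$ is bounded in $L^1_\loc$, then there are a
subsequence and probability measures $\nu_{t,x}$ on $\HH$ with the
following properties, where $\LA g\RA:=\int g\,d\nu_{t,x}$. If $g$ is
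continuous and $g(\bv^n)$ is locally equi-integrable, then
$g(\bv^n)\rightharpoonup\LA g\RA$ in $L^1_\loc$. If
$g\colon\HH\to[0,\infty]$ is lower semicontinuous and $g(\bv^n)$ is
bounded in $L^1_\loc$, then $\LA g\RA<\infty$ a.e. If
$\nu_{t,x}=\delta_{\bv(t,x)}$ a.e., then $\bv^n\to\bv$ locally in
measure.
\item[(M)] \emph{Murat's lemma} \cite{Mur2,DCL}. Bounded subsets of
$L^1_\loc(Q)$ are precompact in $W^{-1,p}_\loc(Q)$ for $1<p<2$. A set
that is precompact in $W^{-1,p}_\loc$ for some $p>1$ and bounded in
$W^{-1,r}_\loc$ for some $r>2$ is precompact in $H^{-1}_\loc$.
\item[(DC)] \emph{The div-curl lemma} \cite{Mur1,Tar}. If
$X^n\rightharpoonup X$ and $Y^n\rightharpoonup Y$ in
$L^2_\loc(Q;\R^2)$, and if $\operatorname{div}X^n$ and
$\operatorname{div}Y^n$ are precompact in $H^{-1}_\loc$, then
$\det(X^n,Y^n)\to\det(X,Y)$ in the sense of distributions.
\end{itemize}

Let $\nu$ be the Young measure of a subsequence of our approximations.
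The energy density is lower semicontinuous on $\HH$ if we put
$e(0,0):=0$ and $e(0,m):=\infty$ for $m\neq0$. By (Y), \eqref{E:UNIF}
and \eqref{E:LOCAL}, we have almost everywhere
\begin{equation}\label{E:MOMENT}
 \LA\rho^2\RA<\infty,\qquad \nu_{t,x}\big(\{\rho=0,\ m\neq0\}\big)=0.
\end{equation}
We regard $\chi(s)$ and $\sigma(s)$ as functions on $\HH$ that vanish
for $\rho=0$. For $1<\gamma<3$ they are continuous in $s$, and
\begin{equation}\label{E:KBOUND}
 0\leq\chi(s)\leq c_\lambda\rho^{1-\theta},\qquad
 |\sigma(s)|\leq(|s|+c)\chi(s)\leq C(1+|s|)(1+\rho).
\end{equation}

\begin{lemma}[Commutator relation]\label{L:COM}
For a.e.\ $(t,x)\in Q$ and all $s,s'\in\R$,
\begin{equation}\label{E:TARTAR}
 \theta(s'-s)\big\LA\chi(s)\chi(s')\big\RA
 =\LA\chi(s)\RA\LA\sigma(s')\RA-\LA\sigma(s)\RA\LA\chi(s')\RA .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi\in\D(\R)$. From $\int\chi\,ds=\rho$ and \eqref{E:KBOUND} we
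get $|\eta_\psi|+|q_\psi|\leq C\rho$. So $\eta_\psi$ and $q_\psi$ are
continuous on $\HH$, and along our sequence they are bounded in
$L^{\gamma+1}_\loc$. Dividing \eqref{E:BALANCE} by $A$, we have
\begin{equation}\label{E:DIV}
 \partial_t\eta_\psi+\partial_xq_\psi=\partial_x(\eps\,\partial_x\eta_\psi)
 +\big\{a\,\eps\,\partial_x\eta_\psi-a(q_\psi+S_\psi)-\eps D_\psi\big\}.
\end{equation}
Since $\rho_x=\rho c_x/(\theta c)$ and $\theta\leq1/2$, differentiation
of \eqref{E:REP} gives
$$
 |\partial_x\eta_\psi|\leq C\big(\rho^{1/2-\theta}+\rho^{1/2}\big)D^{1/2}
 \leq C(1+\rho)^{1/2}D^{1/2}.
$$
(This is the only place where $\gamma\leq2$ is used.) By
\eqref{E:LOCAL} and H\"older's inequality,
$\eps\,\partial_x\eta_\psi=O(\sqrt\eps)$ in $L^{4/3}_\loc$. The term in
braces is bounded in $L^1_\loc$, by \eqref{E:LOCAL} and
\eqref{E:GROWTH}. Hence \eqref{E:DIV} is precompact in
$W^{-1,4/3}_\loc$. It is also bounded in $W^{-1,\gamma+1}_\loc$, so by
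(M) it is precompact in $H^{-1}_\loc$.

Now take two weights $\psi_1,\psi_2\in\D(\R)$, with pairs
$(\eta_i,q_i)$. The products $\eta_iq_j$ are bounded by $C\rho^2$ and
are thus locally equi-integrable. From (Y) and (DC) we obtain
$$
 \LA\eta_1q_2-q_1\eta_2\RA=\LA\eta_1\RA\LA q_2\RA-\LA q_1\RA\LA\eta_2\RA
 \qquad\text{a.e.\ in }Q.
$$
Outside a single null set this holds for all $\psi_1,\psi_2$ taken from
mollifier sequences centered at rational points $s,s'$. By
\eqref{E:MOMENT} and \eqref{E:KBOUND}, dominated convergence lets us
replace $(\eta_1,q_1)$ by $(\chi(s),\sigma(s))$ and $(\eta_2,q_2)$ by
$(\chi(s'),\sigma(s'))$, first for rational and then for all $s,s'$.
It remains to note that
\begin{equation}\label{E:ALG}
 \chi(s)\sigma(s')-\sigma(s)\chi(s')=\theta(s'-s)\chi(s)\chi(s').
\end{equation}
\end{proof}

\section{Strong convergence and existence of solutions}\label{S:STRONG}

\subsection{Reduction of the Young measure and its consequences}

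\begin{theorem}[Reduction]\label{T:RED}
Let $1<\gamma<3$. Let $\nu$ be a probability measure on $\HH$ with
$\LA\rho^2\RA<\infty$ that satisfies \eqref{E:TARTAR} for all
$s,s'\in\R$. Then $\nu$ is a Dirac mass or is concentrated on
$\{\rho=0\}$.
\end{theorem}

We prove this in Section~\ref{SS:RED}, after deducing the main result
from it.

\begin{proof}[Proof of Theorem~\ref{T:MAIN}]
By Lemma~\ref{L:COM}, Theorem~\ref{T:RED} and \eqref{E:MOMENT}, almost
every $\nu_{t,x}$ is a Dirac mass. Along a subsequence we therefore
have $(\rho^n,m^n)\to(\rho,m)$ a.e.\ in $Q$, with $m=0$ where $\rho=0$.
We put $u:=m/\rho$ where $\rho>0$, and $u:=0$ elsewhere. By
\eqref{E:LOCAL}, $\rho^n\to\rho$ in $L^1_\loc([0,\infty)\times\Omega)$.

\medskip
{\bf Step 1.} We verify items 3 and 4 of Definition~\ref{D:SOL}. Let
$\psi$ be admissible, and let $G$ be one of $\eta_\psi$, $q_\psi$,
$S_\psi$. For measurable subsets $B$ of a fixed compact set in
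$[0,\infty)\times\Omega$, the bounds \eqref{E:LOCAL} and
\eqref{E:GROWTH} give
$$
 \iint_B|G(\bv^n)|\leq C\delta+C_\delta\iint_B\rho^n
 \qquad\text{for every }\delta>0 .
$$
So $G(\bv^n)$ is locally equi-integrable, and it tends to zero in
$L^1_\loc$ on the set $\{\rho=0\}$. On $\{\rho>0\}$ it converges a.e.\
to $G(\bv)$. Hence $G(\bv^n)\to G(\bv)$ in
$L^1_\loc([0,\infty)\times\Omega)$. At $t=0$, the inequality
$|\eta_\psi|\leq C(\rho+e)$, the a.e.\ convergence of the data and
\eqref{E:DATA} show that
$A^n\eta_\psi(\bar\rho^n,\bar u^n)\to A\eta_\psi(\bar\rho,\bar u)$ in
$L^1(\Omega)$.

We test \eqref{E:BALANCE} with a nonnegative
$\phi\in\D([0,\infty)\times\Omega)$. We have $D_\psi\geq0$, and the
other viscous term,
$\eps_n\iint A^n\eta_\psi(\bv^n)(\phi_{xx}+a^n\phi_x)$, tends to zero.
In the limit,
$$
 \iint_Q\big(A\eta_\psi\phi_t+Aq_\psi\phi_x-A'S_\psi\phi\big)\,dx\,dt
 +\int_\Omega A\eta_\psi(\bar\rho,\bar u)\,\phi(0,x)\,dx\geq0 .
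$$
This proves \eqref{E:ENTROPY}. For $\psi=\pm1$ and $\psi=\pm s$ it is
the weak formulation of \eqref{E:EULER}, including the initial data.

\medskip
{\bf Step 2.} We verify items 1 and 2. Fix $t$ such that
$\bv^n(t)\to\bv(t)$ a.e.\ in $\Omega$; almost every $t$ has this
property. Fatou's lemma, \eqref{E:ENERGY} and \eqref{E:DATA} give
$E[\rho,u](t)\leq\bar E$.

For every bounded interval $J\subset\R$, the energy bound implies
$$
 \int_J\big(A^n\rho^n(t)\big)^\gamma\,dx\leq C\sup_J\,(A^n)^{\gamma-1}.
$$
Thus $A^n\rho^n(t)$ is locally equi-integrable on $\R$, and in
spherical symmetry it tends to zero in $L^1_\loc((-\infty,0])$. It
follows that $A^n\rho^n(t)\to A\rho(t)$ in $L^1_\loc(\R)$, where the
limit is extended by zero. Let $\zeta\in\D(\R)$ be nonincreasing in
$|x|$ with $\zeta(0)=1$, and put $\zeta_R:=\zeta(\cdot/R)$ for
$R\geq1$. By \eqref{E:VISC}, \eqref{E:EPS} and \eqref{E:UNIF},
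$$
 \Big|\frac d{dt}\int_\R\zeta_RA^n\rho^n\,dx\Big|
 =\Big|\int_\R\Big(\zeta_R'A^nm^n
   +\eps_n(\zeta_R''+a^n\zeta_R')A^n\rho^n\Big)dx\Big|\leq\frac CR .
$$
Integrating in time and letting $n\to\infty$, we get
$|\int_\Omega\zeta_RA(\rho(t)-\bar\rho)\,dx|\leq Ct/R$. Letting
$R\to\infty$, we conclude that $M[\rho](t)=\bar M$.
\end{proof}

\subsection{Proof of the reduction theorem}\label{SS:RED}

Let $\nu$ be as in Theorem~\ref{T:RED}. For a state $\bv$ with
$\rho>0$, the kernel $\chi(\cdot)=\chi(\cdot|\bv)$ is positive exactly
on the interval
$$
 I(\bv):=(\uz,\oz),\qquad \uz:=u-c,\quad\oz:=u+c,
$$
and this interval determines $\bv$. By \eqref{E:KBOUND} and dominated
convergence, all the averages in \eqref{E:TARTAR} are continuous in
$s$ and $s'$. In particular, the set
$$
 \SC:=\{s\in\R\colon\LA\chi(s)\RA>0\}
$$
is open. On $\SC$ we define $\hat\chi:=\chi/\LA\chi\RA$ and
$f:=\LA\sigma\RA/(\theta\LA\chi\RA)$. Then \eqref{E:TARTAR} becomes
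\begin{equation}\label{E:QUOT}
 \big\LA\hat\chi(s)\hat\chi(s')\big\RA=\frac{f(s')-f(s)}{s'-s}
 \qquad\text{for }s\neq s'\text{ in }\SC .
\end{equation}
We denote the $k$th difference with step $h$ by
$$
 \Delta_h^kg(r):=\sum_{j=0}^k(-1)^{k-j}\binom kj\,g(r+jh).
$$

\begin{lemma}\label{L:SMOOTH}
For every $\varphi\in\D(\SC)$ and every integer $k\geq1$,
\begin{equation}\label{E:SMOOTH}
 \Big\LA\int\varphi(r)\,\big|\Delta_h^k\hat\chi(r)\big|^2\,dr\Big\RA
 =O(h^{2k})\qquad\text{as }h\to0 .
\end{equation}
\end{lemma}

\begin{proof}
For $s,s'$ near zero, let
$$
 \Gamma(s,s'):=\int\varphi(r)\big\LA\hat\chi(r+s)\hat\chi(r+s')\big\RA\,dr,
 \qquad F(s):=\int\varphi(r)f(r+s)\,dr .
$$
The function $\Gamma$ is continuous, and
$F(s)=\int\varphi(r-s)f(r)\,dr$ is smooth. By \eqref{E:QUOT},
$$
 \Gamma(s,s')=\frac{F(s')-F(s)}{s'-s}=\int_0^1F'\big(s+\tau(s'-s)\big)\,d\tau
$$
for $s\neq s'$. By continuity the last expression equals $\Gamma$ on
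the diagonal as well. So $\Gamma$ is smooth near $(0,0)$. Expanding the
square, we see that the left-hand side of \eqref{E:SMOOTH} is
$$
 \sum_{i,j=0}^k(-1)^{i+j}\binom ki\binom kj\,\Gamma(ih,jh).
$$
This is a $k$th difference of $\Gamma$ in each of its two variables,
and it is therefore $O(h^{2k})$.
\end{proof}

\begin{lemma}\label{L:ENDS}
If $\bv\in\spt\nu$ and $\rho>0$, then neither endpoint of $I(\bv)$
belongs to $\SC$.
\end{lemma}

\begin{proof}
Fix an integer $k>\lambda+\frac12$ and a nonnegative
$\varphi\in\D(\SC)$. Consider any state with $\rho>0$ and
$\varphi(\uz)>0$, and let $h>0$ be small. If $r=\uz-kh+\tau$ with
$0<\tau<h$, then the points $r+jh$ with $j<k$ lie to the left of $\uz$,
where $\chi$ vanishes. Only one term of the difference survives:
$$
 \Delta_h^k\hat\chi(r)=\hat\chi(\uz+\tau)
 =\frac{c_\lambda\,\tau^\lambda(2c-\tau)^\lambda}{\LA\chi(\uz+\tau)\RA}.
$$
Hence there is a constant $b>0$, depending on the state but not on $h$,
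such that
$$
 h^{-2k}\int\varphi(r)\,\big|\Delta_h^k\hat\chi(r)\big|^2\,dr
 \geq b\,h^{2\lambda+1-2k}\longrightarrow\infty
 \qquad\text{as }h\downarrow0 .
$$
On the other hand, the $\nu$-average of the left-hand side stays
bounded, by Lemma~\ref{L:SMOOTH}. By Fatou's lemma, the set
$\{\rho>0,\ \varphi(\uz)>0\}$ has $\nu$-measure zero. As this set is
open, it does not meet $\spt\nu$. Since $\varphi$ was arbitrary, the
claim for $\uz$ follows. The claim for $\oz$ is obtained in the same
way with $h<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:RED}]
Suppose that $\spt\nu$ contains a state $\bv_*$ with positive density.
For $s\in I(\bv_*)$ the function $\chi(s|\cdot)$ is positive near
$\bv_*$, so $I(\bv_*)\subset\SC$. By Lemma~\ref{L:ENDS}, the interval
$I(\bv_*)$ is then a connected component of $\SC$. The same is true for
every other state of positive density in $\spt\nu$. Its interval is
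different from $I(\bv_*)$, and hence disjoint from it.

Consequently, for $s\in I(\bv_*)$ both $\chi(s|\cdot)$ and
$\sigma(s|\cdot)$ vanish on $\spt\nu\setminus\{\bv_*\}$. Let
$p:=\nu(\{\bv_*\})$. Then $p>0$, because
$p\,\chi(s|\bv_*)=\LA\chi(s)\RA>0$. For $s\neq s'$ in $I(\bv_*)$, the
relations \eqref{E:TARTAR} and \eqref{E:ALG} give
$$
 (p-p^2)\,\theta(s'-s)\,\chi(s|\bv_*)\,\chi(s'|\bv_*)=0 .
$$
Thus $p=1$ and $\nu=\delta_{\bv_*}$.
\end{proof}

\appendix
\section{Global solvability of the viscous system}

We prove Proposition~\ref{P:VISC}. Constants may now depend on $\eps$,
on $A$ and on the data.

\medskip
{\bf Step 1: Local solutions.} For $\bw=(w_1,w_2):=\bv\cosh x$, the
system \eqref{E:VISC} takes the form
$$
 \bw_t-\eps\bw_{xx}=\partial_xG(x,\bw)+H(x,\bw).
$$
Here $G$ and $H$ are linear combinations of $\bw$, $(w_2/w_1)\bw$ and
$(0,w_1^\gamma)$, with coefficients that depend on $x$ and are bounded
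together with all their derivatives. The initial value of $\bw$ has
bounded derivatives of all orders, and its range lies in a compact
subset of $\{w_1>0\}$. The heat semigroup satisfies
\begin{equation}\label{E:HEAT}
 \|e^{\eps t\partial_x^2}g\|_\infty\leq\|g\|_\infty,\qquad
 \|\partial_xe^{\eps t\partial_x^2}g\|_\infty\leq Ct^{-1/2}\|g\|_\infty .
\end{equation}
The standard contraction argument for Duhamel's formula (see
\cite[Chapter~15]{Tay}) therefore gives a regular solution on a time
interval whose length depends only on that compact set. Let $[0,T_*)$
be the maximal interval of existence, and suppose that $T_*<\infty$. We
reach a contradiction if we show that $\bw$ stays in a compact subset
of $\{w_1>0\}$ on $[0,T_*)$.

\medskip
{\bf Step 2: The velocity is bounded.} We argue as in \cite{CP2,CS}.
From \eqref{E:VISC} we compute that $z_\pm:=c\pm u$ satisfy
$$
 \partial_tz_\pm+\Big(u\pm\theta c-\eps a-2\eps\frac{\rho_x}\rho\Big)\partial_xz_\pm
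 -\eps\,\partial_x^2z_\pm
 =-\theta auc-\eps\,\frac{1+\theta}\theta\,\frac{c_x^2}c\leq-\theta auc .
$$
On each strip $[0,T]\times\R$ with $T<T_*$, both $z_\pm$ and the drift
are bounded. The maximum principle then shows that
$N(t):=\sup_x(c+|u|)$ satisfies
$$
 N(t)\leq N(0)+\theta\|a\|_\infty\int_0^t\|\rho(\tau)\|_\infty^\theta\,N(\tau)\,d\tau .
$$
By \eqref{E:SUP}, the function $\|\rho\|_\infty^\theta$ is integrable on
$[0,T_*)$. So $N$ is bounded on $[0,T_*)$, by Gronwall's lemma.

\medskip
{\bf Step 3: The weighted density is bounded above and below.} By
Step~2, the mass equation can be written as
$$
 \partial_tw_1-\eps\,\partial_x^2w_1=\partial_x(g_1w_1)+g_0w_1,
$$
with smooth functions $g_0$ and $g_1$ that are bounded on
$[0,T_*)\times\R$. Duhamel's formula and \eqref{E:HEAT} give
$$
 \|w_1(t)\|_\infty\leq C+C\int_0^t(t-\tau)^{-1/2}\|w_1(\tau)\|_\infty\,d\tau .
$$
Hence $w_1$ is bounded, by the singular form of Gronwall's lemma, and
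so is $w_2=uw_1$. For the lower bound we pass to $\ell:=\log w_1$, a
known device (see \cite{Lu}). We have
$$
 \ell_t-\eps\ell_{xx}=\eps\ell_x^2+g_1\ell_x+\partial_xg_1+g_0
 \geq\partial_xg_1+g_0-\frac{g_1^2}{4\eps}.
$$
Since the heat kernel is positive, Duhamel's formula and
\eqref{E:HEAT} yield $\ell(t)\geq\log\delta-C(\sqrt t+t)$. Thus $\bw$
stays in a compact subset of $\{w_1>0\}$, and therefore $T_*=\infty$.
\qed

\end{document}
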